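\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\beta_{\mathrm e}}
\newcommand{\qed}{\hfill\ensuremath{\square}}

\title{Resonances of a metallic grating with strongly coupled slits: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a perfectly conducting grating in which each period contains two slits of
width $\eps$ at a distance of order $\eps$. Lin and Zhang showed that it has two groups
of resonances, derived their asymptotic expansions, and bounded their imaginary parts by
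$O(\eps)$ and $O(\eps^2)$. We give a short and self-contained proof of this result. The
higher slit modes are eliminated by the Lax--Milgram lemma, which leaves one scalar
equation for each resonance, and the imaginary part of the narrow resonance is read off
from the radiated energy. One argument covers any number of diffraction orders. It also
shows that the narrow resonance has width of exact order $\eps^3$, except at normal
incidence with a single diffraction order, where it is real.
\end{abstract}

\section{Introduction}\label{sec:intro}

A Fano resonance appears in a transmission spectrum as a peak and a dip lying very close
together, and it results from the interference of a sharp resonance with a broad background
\cite{fano}. Metallic gratings with several slits in each period provide a simple example,
and the sharp dips in their transmission are known as phase resonances \cite{skigin}.
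In mathematical terms, one looks for two poles of the scattering problem whose real parts
are close and whose imaginary parts have different orders.

Such poles have been analyzed by boundary integral equations for one or two subwavelength
cavities \cite{BT,BBT}, and for gratings with two well-separated slits per period
\cite{LSZ}. Lin and Zhang \cite{LZ} extended the analysis to gratings in which the two
slits are as close as they are wide. A second approach is the Fourier-matching method of
Zhou and Lu \cite{ZL}, further simplified by Lu, Wang and Zhou \cite{LWZ}. It replaces the
Green's function of the slit by separation of variables and reduces the problem to the
fundamental mode of each aperture. These two works treat finitely many well-separated
apertures, without periodicity. In this paper we put the matching conditions in
variational form and obtain a short proof of the main result of \cite{LZ}.

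\subsection{Problem setup}

The slab $0<x_2<1$ is perforated with period $d>1$, and we write $b=2\pi/d$. For a fixed
$\ell>1$, the two slits in the reference period are $\eps J_\pm\times(0,1)$, where
\[
J_\pm=\Big(\frac{\pm\ell-1}{2},\frac{\pm\ell+1}{2}\Big),\qquad J=J_-\cup J_+ .
\]
Let $\Omega_\eps$ be the region outside the metal. For a Bloch wavenumber
$\kappa\in(-b/2,b/2]$, set $\kappa_n=\kappa+nb$ and $\zeta_n=\sqrt{k^2-\kappa_n^2}$, where
the square root is cut along the negative imaginary axis and $\sqrt1=1$. A complex number
$k$ is a \emph{resonance} if there is a nonzero weak solution $u$, of class $H^1$ on
bounded subsets of $\Omega_\eps$, of
\begin{equation}\label{eq:pde}
\Delta u+k^2u=0\ \text{ in }\Omega_\eps,\qquad
\partial_\nu u=0\ \text{ on }\partial\Omega_\eps,\qquad
u(x_1+d,x_2)=e^{i\kappa d}u(x_1,x_2),
\end{equation}
which is outgoing. This means that $u$ is a series in $e^{i\kappa_nx_1+i\zeta_nx_2}$ above
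the slab and in $e^{i\kappa_nx_1-i\zeta_nx_2}$ below it.

As in \cite{LZ}, the frequency is of order one and stays away from the Rayleigh cut-offs.
Precisely, we fix an integer $m\ge1$ and $\rho\in(0,\frac12]$, and we assume that
\begin{equation}\label{eq:cutoff}
\big|\,|\kappa_n|-m\pi\big|\ge3\rho\qquad\text{for all }n\in\mathbb Z .
\end{equation}
We work in the disc $B=\{k:|k-m\pi|\le\rho\}$. The propagating orders form the set
$\mathbb Z_1=\{n:|\kappa_n|<m\pi\}$, which contains $0$ because $d>1$. In particular
$\Re k>|\kappa|$ in $B$. We write $(\kappa,m\pi)\in D_1$ if $\mathbb Z_1=\{0\}$, and
$(\kappa,m\pi)\in D_2$ otherwise. All implied constants, and the required smallness of
$\eps$, depend only on $d,\ell,m,\rho$. They are uniform in $\kappa$ and in $k\in B$.

\subsection{Resonances with strongly coupled slits}\label{sec:LZ}

Define
\begin{equation}\label{eq:beta}
\be(\kappa,k,\eps)=\frac1\pi\ln(\eps b)-\frac{i}{d\zeta_0}
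+\sum_{n\ne0}\Big(\frac1{2\pi|n|}-\frac{i}{d\zeta_n}\Big).
\end{equation}
The result to be proved is Theorem 3.4 together with Proposition 3.5 of \cite{LZ}
(numbered as in the arXiv version), where the calculations are written for $\ell=2$. It
asserts that there are two resonances
\begin{align}
k_m^{(1)}&=m\pi+2m\pi\Big[\frac2\pi\ln\eps+\frac1{\alpha+\tilde\alpha}+\gamma\Big]\eps
+O(\eps^2\ln^2\eps),\label{eq:LZ1}\\
k_m^{(2)}&=m\pi+2m\pi\Big[\frac1{\alpha-\tilde\alpha}+\frac{2\ln2}\pi-\beta_0\Big]\eps
+O(\eps^2),\label{eq:LZ2}
\end{align}
whose imaginary parts satisfy
\begin{equation}\label{eq:LZ3}
\Im k_m^{(1)}=O(\eps),\qquad
\Im k_m^{(2)}=\begin{cases}O(|\kappa|\eps^2),&(\kappa,m\pi)\in D_1,\\
O(\eps^2),&(\kappa,m\pi)\in D_2.\end{cases}
\end{equation}
Here $\gamma=2\be(\kappa,m\pi,\eps)+\frac2\pi\ln2-\frac2\pi\ln\eps-\beta_0$. The real
constants $\beta_0,\alpha,\tilde\alpha$ are recalled in Section \ref{sec:exp}.

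\subsection{The variational approach}

We show that the two resonances solve the scalar equations
\[
k=m\pi-2\arctan\big(\eps k\,z_j(k)\big),\qquad j=1,2,
\]
where $z_1,z_2$ are the eigenvalues of a nearly diagonal $2\times2$ matrix. The expansions
follow by substitution (Theorem \ref{thm:main}). An energy identity then gives the leading
term of $\Im k_m^{(2)}$ (Proposition \ref{prop:imag}), which is $O(\kappa^2\eps^3)$ in
$D_1$ and $O(\eps^3)$ in $D_2$. The order $\eps^3$ was found earlier for two cavities in a
non-periodic structure \cite{BBT}.

The splitting by parity and the reduction to a $2\times2$ matrix are also used in
\cite{LZ}. The mode matching follows \cite{ZL,LWZ}, and positivity of a single-layer
operator enters the three-dimensional argument of \cite{LWZ}. Subtracting the logarithmic
part of a periodic Green's function is Kummer's classical device \cite{linton}. The proof is
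shorter than the earlier ones for three reasons.
\begin{itemize}
\item We invert only on densities with zero mean on each aperture, where the limiting form
is a sum of nonnegative terms. This replaces the invertibility theorem of \cite{BBT} used
in \cite{LZ}, the entrywise matrix estimates of \cite{ZL}, and the auxiliary boundary value
problem of \cite{LWZ}.
\item We differentiate the periodic kernel before estimating it. Its singular part is then
a cotangent, and no distinction between $D_1$ and $D_2$ is needed.
\item One energy identity replaces the recursive perturbation argument by which
\eqref{eq:LZ3} is obtained in \cite{LZ}.
\end{itemize}
No result of the papers just mentioned is used in the proof. We do not revisit the
discussion of the transmission line shape in \cite[Section 4]{LZ}.

Section \ref{sec:aperture} reduces \eqref{eq:pde} to an equation on the apertures and
expands it in $\eps$. Section \ref{sec:res} derives the resonance condition, the
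expansions and the imaginary parts.

\section{Aperture formulation and asymptotic analysis}\label{sec:aperture}

Let $V=\tilde H^{-1/2}(J)$ be the space of distributions in $H^{-1/2}(\mathbb R)$ supported
in $\bar J$. It is dual to $H^{1/2}(J)$ under $\langle\varphi,g\rangle=\int\varphi\bar g$,
and $C_c^\infty(J)$ is dense in it. An orthonormal basis of $L^2(J)$ is given by
\[
e_1=\frac1{\sqrt2},\qquad e_2=\frac{\sgn X}{\sqrt2},\qquad
h_j^\pm=\sqrt2\cos\Big(j\pi\Big(X\mp\frac\ell2+\frac12\Big)\Big)\mathbf 1_{J_\pm}
\quad(j\ge1).
\]
For $\varphi\in V$ we write
\[
P\varphi=\big(\langle\varphi,e_1\rangle,\langle\varphi,e_2\rangle\big)\in\mathbb C^2,\qquad
\varphi_j^\pm=\langle\varphi,h_j^\pm\rangle,\qquad
\hat\varphi(\xi)=\langle\varphi,e^{i\xi X}\rangle,
\]
and we let $V_0=\ker P$. Note that $\hat\varphi(0)=\sqrt2\,(P\varphi)_1$. We use three
standard facts about $V$; see \cite{mclean} for background.
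\begin{itemize}
\item[(a)] $\|\varphi\|^2$ is equivalent to $|P\varphi|^2+\sum_{j,\pm}|\varphi_j^\pm|^2/j$.
This follows by interpolation between $L^2(J)$ and $H^1(J)$, and duality.
\item[(b)] If a kernel $K$ on $[-\ell-1,\ell+1]$ has an extension to $\mathbb R$ with
$|\hat K(\xi)|\le M/(1+|\xi|)$, then the form $\langle K*\varphi,\psi\rangle$ on $V$ has norm
$O(M)$, by Plancherel's theorem. Using a cut-off, this applies to $K=\ln|X|$, and to
Lipschitz $K$ with $M=O(\|K\|_\infty+\|K'\|_\infty)$.
\item[(c)] If $\hat\varphi(0)=0$, then
$-\langle\ln|\cdot|*\varphi,\varphi\rangle=\frac12\int|\hat\varphi(\xi)|^2\,|\xi|^{-1}d\xi\ge0$.
\end{itemize}

The problem is invariant under $x_2\mapsto1-x_2$, so we may take $u$ even or odd about
$x_2=\frac12$. Let $\varphi(X)=\partial_{x_2}u(\eps X,1)\in V$ be its flux through the upper
apertures. Above the slab, the Neumann condition and the outgoing condition give
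\begin{equation}\label{eq:ext}
u(x)=\frac\eps d\sum_{n}\frac{\hat\varphi(\eps\kappa_n)}{i\zeta_n}\,
e^{i\kappa_nx_1+i\zeta_n(x_2-1)} .
\end{equation}
In the slits, separation of variables gives, for some $a\in\mathbb C^2$,
\begin{equation}\label{eq:int}
u(\eps X,x_2)=f(x_2)(a_1e_1+a_2e_2)+\sum_{j,\pm}\varphi_j^\pm h_j^\pm\,
\frac{f_j(x_2)}{f_j'(1)},\qquad P\varphi=f'(1)\,a .
\end{equation}
In the even case $f=\cos k(x_2-\frac12)$ and $f_j=\cosh\big(s_j(x_2-\frac12)/\eps\big)$, where
$s_j=(j^2\pi^2-\eps^2k^2)^{1/2}$. In the odd case $\cos$ and $\cosh$ are replaced by $\sin$
and $\sinh$. Thus $w_j:=f_j(1)/(\eps f_j'(1))$ equals $s_j^{-1}\coth(s_j/2\eps)$ or
$s_j^{-1}\tanh(s_j/2\eps)$. In both cases $w_j$ is real for real $k$, and
\begin{equation}\label{eq:w}
w_j=\frac{1+O(\eps^2)}{j\pi}\qquad\text{uniformly in }j\ge1 .
\end{equation}

For any $\varphi\in V$ and $a$ with $P\varphi=f'(1)a$, the series \eqref{eq:ext} and
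\eqref{eq:int} define locally $H^1$ solutions with the same flux through the apertures.
Extended by parity, they form a solution of \eqref{eq:pde} exactly when their traces agree.
We test the difference of the traces against $\psi\in V$. It follows that $k$ is a resonance
if and only if, for one of the two parities, there is $(a,\varphi)\neq(0,0)$ with
\begin{equation}\label{eq:match}
P\varphi=f'(1)\,a,\qquad
f(1)\,a\cdot\overline{P\psi}+\eps A(\varphi,\psi)=0\quad\text{for all }\psi\in V,
\end{equation}
where
\begin{equation}\label{eq:A}
A(\varphi,\psi)=\sum_{j,\pm}w_j\,\varphi_j^\pm\overline{\psi_j^\pm}
+\frac id\sum_n\frac{\hat\varphi(\eps\kappa_n)\overline{\hat\psi(\eps\kappa_n)}}{\zeta_n}.
\end{equation}

We compare $A$ with the Hermitian form
\begin{equation}\label{eq:E}
E(\varphi,\psi)=\sum_{j,\pm}\frac{\varphi_j^\pm\overline{\psi_j^\pm}}{j\pi}
-\frac1\pi\big\langle\ln|\cdot|*\varphi,\psi\big\rangle ,
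\end{equation}
which depends only on $\ell$. It is bounded on $V$ by (a) and (b), and it is
\emph{coercive on $V_0$} by (a) and (c). It is also invariant under the reflection
$X\mapsto-X$.

\begin{lem}\label{lem:A}
For $k\in B$ and small $\eps$,
\begin{equation}\label{eq:Aexp}
A(\varphi,\psi)=E(\varphi,\psi)-2\be\,(P\varphi)_1\overline{(P\psi)_1}+R(\varphi,\psi),
\qquad\|R\|=O(\eps).
\end{equation}
Both $\be$ and $R$ are holomorphic in $k$, and $\be=\frac1\pi\ln\eps+O(1)$. If
$|\kappa|\le\rho$, then $\|R-R_0\|=O(|\kappa|\eps)$, where the form $R_0=R|_{\kappa=0}$ is
invariant under $X\mapsto-X$.
\end{lem}

\noindent\textbf{Proof.}
We use \eqref{eq:cutoff} only with $2\rho$ in place of $3\rho$. If $|\kappa|\le\rho$, this
weaker condition holds on the whole segment from $0$ to $\kappa$. It keeps
$k^2-\kappa_n^2=(k-|\kappa_n|)(k+|\kappa_n|)$ within an angle $\pi/3$ of the real axis. Hence
$\zeta_n$ is holomorphic in $B$, $1/\zeta_n=O(1/(1+|n|))$, and
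$\zeta_n=i|\kappa_n|\,(1+O(n^{-2}))$ for large $|n|$.

The second sum in \eqref{eq:A} equals $-\langle G(\eps\,\cdot)*\varphi,\psi\rangle$, where
$G(t)=\sum_ne^{i\kappa_nt}/(id\zeta_n)$. Put $r(t)=G(t)-\frac1\pi\ln|t|$ for $|t|\le d/2$. From
\begin{equation}\label{eq:logsin}
\sum_{n\ge1}\frac{\cos n\theta}{n}=-\ln\Big|2\sin\frac\theta2\Big|
\end{equation}
we get
\[
e^{-i\kappa t}G(t)=\frac1\pi\ln\Big|2\sin\frac{bt}2\Big|-\frac i{d\zeta_0}
+\sum_{n\ne0}\Big(\frac1{2\pi|n|}-\frac i{d\zeta_n}\Big)e^{inbt}.
\]
The coefficients are $O(n^{-2})$. Therefore $r$ is continuous, $r(0)=O(1)$, and
$\be=\frac1\pi\ln\eps+r(0)$.

Next we differentiate the series for $G$ in the sense of distributions. Since
$-i\sum_n\sgn(n)e^{inbt}=\cot(bt/2)$ for $0<|t|<d$, we obtain
\[
r'(t)=\Big[\frac{e^{i\kappa t}}d\cot\frac{bt}2-\frac1{\pi t}\Big]
+\frac1d\sum_n\Big(\frac{\kappa_n}{\zeta_n}+i\sgn n\Big)e^{i\kappa_nt},
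\qquad 0<|t|\le\frac d2 .
\]
The bracket and its $\kappa$-derivative are bounded. The coefficients of the series are
$O(n^{-2})$, and their $\kappa$-derivatives are $k^2/\zeta_n^3=O(|n|^{-3})$. So $r'$ and
$\partial_\kappa r'$ are bounded.

We conclude that $G(\eps X)=\be+\frac1\pi\ln|X|+q(X)$ for $|X|\le\ell+1$, where
$q(X)=r(\eps X)-r(0)$ has Lipschitz norm $O(\eps)$. If $|\kappa|\le\rho$, then
$q-q|_{\kappa=0}$ has Lipschitz norm $O(|\kappa|\eps)$. Now \eqref{eq:Aexp} holds with
\[
R(\varphi,\psi)=\sum_{j,\pm}\Big(w_j-\frac1{j\pi}\Big)\varphi_j^\pm\overline{\psi_j^\pm}
-\langle q*\varphi,\psi\rangle ,
\]
and both bounds follow from \eqref{eq:w}, (a) and (b). Holomorphy follows from the uniform
convergence in $k$ of \eqref{eq:beta} and \eqref{eq:A}. Finally, $G$ is even when $\kappa=0$,
which gives the invariance of $R_0$. \qed

\section{The resonances of the grating}\label{sec:res}

\subsection{The resonance condition}

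Let $F$ be a bounded sesquilinear form on $V$ close to $E$, so that $F$ is uniformly coercive
on $V_0$. By the Lax--Milgram lemma, for each $a\in\mathbb C^2$ there is a unique
$L_Fa\in a_1e_1+a_2e_2+V_0$ with $F(L_Fa,\psi)=0$ for all $\psi\in V_0$. Then
\begin{equation}\label{eq:schur}
F(L_Fa,\psi)=Z_Fa\cdot\overline{P\psi}\qquad\text{for all }\psi\in V
\end{equation}
defines a $2\times2$ matrix $Z_F$, the Schur complement of the $V_0$ block of $F$. Only this
block is inverted, so $L_F$ and $Z_F$ are holomorphic and Lipschitz functions of $F$ near $E$.

If $F$ is invariant under $X\mapsto-X$, then by uniqueness $L_F(1,0)$ is even and $L_F(0,1)$
is odd, so $Z_F$ is diagonal. In particular, with $\chi_1=L_E(1,0)$ and $\chi_2=L_E(0,1)$,
\begin{equation}\label{eq:c}
Z_E=\diag(c_1,c_2),\qquad c_j=E(\chi_j,\chi_j).
\end{equation}
The densities $\chi_j$ and the constants $c_j$ are real and depend only on $\ell$.

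The middle term of \eqref{eq:Aexp} vanishes for $\psi\in V_0$. Hence \eqref{eq:schur} holds
for the form $A$ with $L=L_{E+R}$ and $Z=Z_{E+R}-\diag(2\be,0)$. By Lemma \ref{lem:A}, $Z$ is
holomorphic in $k\in B$, $L=L_E+O(\eps)$, and
\begin{equation}\label{eq:Z}
Z=\begin{bmatrix}c_1-2\be+O(\eps)&O(|\kappa|\eps)\\ O(|\kappa|\eps)&c_2+O(\eps)\end{bmatrix}.
\end{equation}
For the off-diagonal entries, we compare $Z_{E+R}$ with the diagonal matrix $Z_{E+R_0}$ if
$|\kappa|\le\rho$, and with $Z_E$ otherwise.

The gap $g=Z_{11}-Z_{22}=\frac2\pi|\ln\eps|+O(1)$ is large. The eigenvalues of $Z$ are
$z_1=Z_{11}+\delta$ and $z_2=Z_{22}-\delta$, where
$\delta=\frac g2\big(\sqrt{1+4Z_{12}Z_{21}/g^2}-1\big)=O(\eps^2)$. They are therefore
holomorphic in $B$, and
\begin{equation}\label{eq:z}
z_1=c_1-2\be+O(\eps),\qquad z_2=c_2+O(\eps).
\end{equation}

\begin{prop}\label{prop:cond}
Take the even parity if $m$ is odd, and the odd parity if $m$ is even. For small $\eps$, a
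point $k\in B$ is a resonance if and only if
\begin{equation}\label{eq:cond}
k=m\pi-2\arctan\big(\eps k\,z_j(k)\big)\qquad\text{for }j=1\text{ or }j=2 .
\end{equation}
\end{prop}

\noindent\textbf{Proof.}
Consider either parity. Taking $\psi\in V_0$ in \eqref{eq:match} gives $\varphi=f'(1)La$.
By \eqref{eq:schur}, the system \eqref{eq:match} then reduces to
$\big(f(1)I+\eps f'(1)Z\big)a=0$. It has a nonzero solution exactly when
$f(1)+\eps f'(1)z_j=0$ for some $j$. Put $\theta_j=\arctan(\eps kz_j)=O(\eps|\ln\eps|)$. The
last equation reads $\cos(k/2+\theta_j)=0$ in the even case and $\sin(k/2+\theta_j)=0$ in the
odd case. Since $|k+2\theta_j-m\pi|<\pi$, it holds if and only if $k+2\theta_j=m\pi$ and the
parity is the stated one. \qed

\subsection{Asymptotic expansion of resonances}\label{sec:exp}

The arctangent in \eqref{eq:cond} is holomorphic and $O(\eps|\ln\eps|)$ in $B$. By Rouch\'e's
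theorem, \eqref{eq:cond} has exactly one root $k_m^{(j)}\in B$ for each $j$. By \eqref{eq:z},
\[
k_m^{(1)}-m\pi=O(\eps|\ln\eps|),\qquad k_m^{(2)}-m\pi=O(\eps).
\]
We insert these bounds and \eqref{eq:z} into the right side of \eqref{eq:cond}. We use
$\arctan w=w+O(w^3)$ and $\be(\kappa,k,\eps)=\be(\kappa,m\pi,\eps)+O(|k-m\pi|)$, the latter
because $\be-\frac1\pi\ln\eps$ is holomorphic and bounded in $B$. This proves the following
theorem.

\begin{thm}\label{thm:main}
Let $\ell>1$ and $m\ge1$, and let $\kappa\in(-b/2,b/2]$ satisfy \eqref{eq:cutoff}. For small
$\eps$, the disc $B$ contains exactly two resonances, namely
\begin{align}
k_m^{(1)}&=m\pi+2m\pi\big(2\be(\kappa,m\pi,\eps)-c_1\big)\eps+O(\eps^2\ln^2\eps),
\label{eq:k1}\\
k_m^{(2)}&=m\pi-2m\pi c_2\,\eps+O(\eps^2),\label{eq:k2}
\end{align}
where $c_1$ and $c_2$ are the real constants in \eqref{eq:c}.
\end{thm}

Let us check that these are the expansions \eqref{eq:LZ1} and \eqref{eq:LZ2}. The constants of
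\cite{LZ} are defined through an operator $\mathbb S:V\to H^{1/2}(J)$. Its kernel is
$\frac1\pi\ln|X-Y|$ on $J\times J$, plus
\[
\beta_0+\frac1\pi\ln\Big|\sin\frac{\pi(X-Y)}2\,\sin\frac{\pi(X+Y+1)}2\Big|
\]
when $X$ and $Y$ lie in the same aperture and are measured from its center. Here $\beta_0$ is a
real number for which $\mathbb S$ is invertible, and
$\alpha+\tilde\alpha=\langle\mathbb S^{-1}e_1,e_1\rangle$,
$\alpha-\tilde\alpha=\langle\mathbb S^{-1}e_2,e_2\rangle$.
Put $\beta_*=\beta_0-\frac2\pi\ln2$. Summing the series in \eqref{eq:E} by \eqref{eq:logsin}
gives
\[
\langle\mathbb S\varphi,\psi\rangle=-E(\varphi,\psi)+\beta_*\,P\varphi\cdot\overline{P\psi}.
\]
Thus $\mathbb S$ is invertible exactly when $\beta_*\notin\{c_1,c_2\}$, and
$\mathbb S\chi_j=(\beta_*-c_j)e_j$. Consequently
\[
\frac1{\alpha+\tilde\alpha}=\beta_*-c_1,\qquad\frac1{\alpha-\tilde\alpha}=\beta_*-c_2 .
\]
The brackets in \eqref{eq:LZ1} and \eqref{eq:LZ2} therefore equal $2\be-c_1$ and $-c_2$, as
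required.

\subsection{The imaginary parts}

Let $p=\langle\chi_2,X\rangle$ be the dipole moment of $\chi_2$. It is a real number that
depends only on $\ell$.

\begin{prop}\label{prop:imag}
Under the assumptions of Theorem \ref{thm:main}, and with $\zeta_n$ evaluated at $k=m\pi$,
\begin{align}
\Im k_m^{(1)}&=-\frac{4m\pi}d\,\eps\sum_{n\in\mathbb Z_1}\frac1{\zeta_n}
+O(\eps^2\ln^2\eps),\label{eq:im1}\\
\Im k_m^{(2)}&=-\frac{2m\pi}d\,\eps^3\Big(p^2+O\Big(\frac1{|\ln\eps|}\Big)\Big)
\sum_{n\in\mathbb Z_1}\frac{\kappa_n^2}{\zeta_n}.\label{eq:im2}
\end{align}
In particular, $\Im k_m^{(2)}$ is $O(\kappa^2\eps^3)$ in $D_1$ and $O(\eps^3)$ in $D_2$, and
\eqref{eq:LZ3} holds.
\end{prop}

\noindent\textbf{Proof.}
For real $k\in B$, the number $\zeta_n$ is positive if $n\in\mathbb Z_1$ and purely imaginary
otherwise. So \eqref{eq:im1} follows from \eqref{eq:k1} and \eqref{eq:beta}.

Write $k_m^{(2)}=s+iy$. By \eqref{eq:cond}, this is a zero of
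$H(k)=k^{-1}\tan\frac{k-m\pi}2+\eps z_2(k)$. Cauchy's estimate for the bounded function $z_2$
gives $H'=\frac1{2m\pi}+O(\eps)$ on the segment from $s$ to $s+iy$. Hence
$0=H(s)+iy\big(\frac1{2m\pi}+O(\eps)\big)$, and taking imaginary parts yields
\begin{equation}\label{eq:y}
y=-2m\pi\eps\,(1+O(\eps))\Im z_2(s).
\end{equation}

We now work at the real frequency $s$. By \eqref{eq:Z}, an eigenvector of $Z$ for $z_2$ is
$a=(a_1,1)$ with
\[
a_1=-\frac{Z_{12}}{Z_{11}-z_2}=O\Big(\frac{|\kappa|\eps}{|\ln\eps|}\Big).
\]
Let $\varphi=La=\chi_2+O(\eps)$. Then $z_2|a|^2=A(\varphi,\varphi)$ by \eqref{eq:schur}. All
terms of \eqref{eq:A} with $\psi=\varphi$ are real except those of the propagating orders.
This gives the energy identity
\begin{equation}\label{eq:flux}
|a|^2\Im z_2(s)=\frac1d\sum_{n\in\mathbb Z_1}\frac{|\hat\varphi(\eps\kappa_n)|^2}{\zeta_n(s)} .
\end{equation}
For $n\in\mathbb Z_1$ we have $|\kappa|\le|\kappa_n|<m\pi$, so Taylor's formula gives
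\[
\hat\varphi(\eps\kappa_n)=\sqrt2\,a_1-i\eps\kappa_n\langle\varphi,X\rangle+O(\eps^2\kappa_n^2)
=-i\eps\kappa_n\Big(p+O\Big(\frac1{|\ln\eps|}\Big)\Big).
\]
Moreover $|a|^2=1+O(\eps^2)$ and $\zeta_n(s)=\zeta_n(m\pi)(1+O(\eps))$. Substituting into
\eqref{eq:flux} and \eqref{eq:y} proves \eqref{eq:im2}. \qed

\medskip
This completes the proof of \eqref{eq:LZ1}--\eqref{eq:LZ3}. The last lemma is not needed for
those statements. It shows that \eqref{eq:im2} gives the exact order of the width. In
particular, for small $\eps$ the resonance $k_m^{(2)}$ is real if and only if $\kappa=0$ and
$\mathbb Z_1=\{0\}$.

\begin{lem}\label{lem:p}
The dipole moment $p$ is positive.
\end{lem}

\noindent\textbf{Proof.}
Write $\chi=\chi_2$. On the upper half-plane joined to the two channels $J\times(-\infty,0]$,
define
\[
U(X,Y)=\begin{cases}
\dfrac1\pi\displaystyle\int_J\chi(t)\ln|X+iY-t|\,dt,&Y>0,\\[10pt]
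(Y-c_2)\,e_2(X)+\displaystyle\sum_{j,\pm}\frac{\chi_j^\pm}{j\pi}\,h_j^\pm(X)\,e^{j\pi Y},&Y<0 .
\end{cases}
\]
Both expressions have flux $\chi$ on $J$, and their traces agree because
$E(\chi,\psi)=c_2\overline{(P\psi)_2}$ for all $\psi\in V$. So $U$ is real, harmonic, locally
$H^1$ and odd in $X$, with zero Neumann data.

Consider the part $X>0$ of the domain. There $U$ vanishes on $X=0$, tends to $0$ at infinity in
$Y>0$, and tends to $-\infty$ down the channel. Testing with $(U-\tau)_+$ for each $\tau>0$
shows that $U\le0$. For $X+iY=\varrho e^{i\theta}$ with $Y>0$ and $\varrho$ large,
\[
U=-\frac1\pi\sum_{n\text{ odd}}\langle\chi,X^n\rangle\frac{\cos n\theta}{n\varrho^n}.
\]
Some moment is nonzero, since $\chi\ne0$ has compact support. The first nonzero term must be
nonpositive for $0<\theta<\pi/2$, whereas $\cos n\theta$ changes sign there if $n\ge3$. Hence
that term has $n=1$, and $p>0$. \qed

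\end{document}
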